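\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\bj}{\mathbf j}
\newcommand{\ng}{\overline\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Nonlocal Wasserstein Distance]{Nonlocal Wasserstein Distance: Closed Formula, Hilbert Embedding, and Topology}
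\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erbar's nonlocal Wasserstein distance is the least action needed to join two probability measures by jumps. It depends on a jump kernel $\eta$ and a mean $\theta$. For the kernel of the fractional Laplacian we find a closed formula for this distance. When $\theta(1,0)>0$, as for the arithmetic mean, the formula is accurate up to constants for all pairs of measures, and the distance embeds bi-Lipschitzly into Hilbert space. For the logarithmic mean it is accurate on bounded sets up to a sharp logarithmic factor, which disappears if one of the measures is nondegenerate. We also determine the topology for every radially non-increasing kernel and every mean, which settles the case left open by Slep\v{c}ev and Warren. For the logarithmic mean the threshold lies at $\eta(z)=|z|^{-d}(\log\log\frac1{|z|})^2$. Finally, for fractional kernels and both types of mean, we identify the measures at finite distance from a Dirac mass.
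\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary of Results}

The subject of this paper is the size of the nonlocal Wasserstein distance between two probability measures on $\R^d$. The classical distance $W_2$ can be computed statically, by minimizing over couplings, or dynamically, by minimizing kinetic energy over solutions of the continuity equation \cite{BB}. Erbar \cite{E} introduced a version of the dynamic problem in which mass moves by jumps. Formally,
\[
\W^2(\mu,\nu)=\inf\ \frac12\int_0^1\!\!\iint v_t(x,y)^2\,\theta(\rho_t(x),\rho_t(y))\,\eta(x-y)\,dx\,dy\,dt ,
\]
where $\rho_0=\mu$, $\rho_1=\nu$, the field $v_t$ is antisymmetric, and
\[
\partial_t\rho_t(x)+\int v_t(x,y)\,\theta(\rho_t(x),\rho_t(y))\,\eta(x-y)\,dy=0 .
\]
The kernel $\eta$ gives the rate of jumps and $\theta$ is a mean. The main examples of $\theta$ are the arithmetic mean and the logarithmic mean $\Lambda(a,b)=(a-b)/(\log a-\log b)$. We call $\eta$ \emph{fractional} if, for some $\alpha\in(0,2)$,
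\begin{equation}\label{frac}
c_\eta|z|^{-d-\alpha}\le\eta(z)\le C_\eta|z|^{-d-\alpha}\qquad\text{for all }z\ne0 .
\end{equation}
For $\theta=\Lambda$ and $\eta=|z|^{-d-\alpha}$, the gradient flow of the entropy is the fractional heat equation \cite{E}.

No static description of $\W$ has been available. Slep\v{c}ev and Warren \cite{SW} compared it with total variation and with classical transport costs. For a fixed kernel their upper and lower bounds do not match. They also left two questions open. Which topology does $\W$ induce when $\eta$ is non-integrable but has no algebraic blow-up beyond $|z|^{-d}$? And, as Erbar had asked, which measures are at finite distance?

Our main result is a closed formula. Fix a nonzero radial $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=0$, write $\psi_r=r^{-d}\psi(\cdot/r)$, and set
\begin{equation}\label{D}
\D^2(\mu,\nu):=\int_0^\infty\!\!\int_{\R^d}\frac{|\psi_r*(\mu-\nu)(x)|^2}{\int(r+|x-y|)^{-d-\alpha}\,d(\mu+\nu)(y)}\,dx\,\frac{dr}r .
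\end{equation}
No optimization is involved in \eqref{D}. The assumptions on $\eta$ and $\theta$ in the theorems below are stated in Section \ref{sec:prelim}.

\begin{thm}\label{thm:formula}
Let $\eta$ be fractional and let $\theta$ satisfy Assumption \ref{as:theta}. Let $\Phi$ be the explicit map \eqref{Phi}. There are constants $c,C>0$, depending only on $d,\alpha,c_\eta,C_\eta,\psi$, such that for all $\mu,\nu\in\mathcal P(\R^d)$:
\begin{enumerate}[(i)]
\item $c\,\D(\mu,\nu)\le\|\Phi(\mu)-\Phi(\nu)\|_{L^2}\le C\,\W(\mu,\nu)$.
\item If $\theta(1,0)>0$, then $\W(\mu,\nu)\le C\,\theta(1,0)^{-1/2}\,\D(\mu,\nu)$.
\item If $\mu,\nu$ are concentrated on a cube $Q_0$, and on $Q_0$ the measure $\nu$ has a density between $(\kappa|Q_0|)^{-1}$ and $\kappa|Q_0|^{-1}$, then $\W(\mu,\nu)\le C_\kappa\D(\mu,\nu)$ for every $\theta$.
\item If $\theta=\Lambda$ and $\mu\neq\nu$ are concentrated on a cube of side $R$, then
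\[
\W^2(\mu,\nu)\le C\,\D^2(\mu,\nu)\log\Big(e+\frac{R^\alpha}{\D^2(\mu,\nu)}\Big).
\]
The logarithm cannot be replaced by a function of slower growth.
\end{enumerate}
In particular, if $\theta(1,0)>0$ then $\W\asymp\D$, and for each $\mu_*$ the map $\mu\mapsto\Phi(\mu)-\Phi(\mu_*)$ is a bi-Lipschitz embedding of $\{\mu:\W(\mu,\mu_*)<\infty\}$ into Hilbert space.
\end{thm}

Parts (i), (ii) and (iv) require no regularity or positivity of the measures. The embedding separates nonlocal from local transport, since $W_2$ has no such embedding when $d\geq 3$ \cite{ANN}. We prove Theorem \ref{thm:formula} in Section \ref{sec:formula}.

\medskip
We next consider general kernels. The topology is decided by a capacity on the half-line of scales. For $k\ge0$ let
\[
r_k=2^{-k-2},\qquad L_k=r_k^d\,\eta(2r_k),\qquad K_k=\sum_{j\ge k}4^{k-j}L_j .
\]
For a real sequence $f=(f_k)_{k\ge0}$ and a probability vector $p=(p_k)_{k\ge0}$ put
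\begin{equation}\label{Q}
\Q_p(f)=\sum_kp_kK_k(f_{k+1}-f_k)^2+\sum_{k<n}L_k\,\theta\big(p_n,2^{-d(n-k)}p_k\big)(f_n-f_k)^2 .
\end{equation}
Let $\Q(f)=\sup_p\Q_p(f)$, and define
\[
\Capa(\eta,\theta):=\inf\{\Q(f):\ f_0=0,\ f_n=1\text{ for all large }n\}.
\]

\begin{thm}\label{thm:top}
Let $\eta$ and $\theta$ satisfy Assumptions \ref{as:eta} and \ref{as:theta}. Exactly one of the following cases occurs.
\begin{enumerate}[(i)]
\item $\Capa(\eta,\theta)=0$. Then atoms cannot move: if $\W(\mu,\nu)<\infty$, then $\mu(\{x\})=\nu(\{x\})$ for all $x$.
\item $\theta(1,0)>0$ and $\eta$ is integrable. Then $\W$ is finite and metrizes convergence in total variation on $\mathcal P(X)$, for every compact $X\subset\R^d$.
\item Neither of the above holds. Then $\W$ is finite and metrizes weak convergence on $\mathcal P(X)$, for every compact $X\subset\R^d$.
\end{enumerate}
The capacity is positive whenever $\theta(1,0)>0$. For the logarithmic mean it is positive if and only if
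\begin{equation}\label{test}
\int_0^{1/2}\frac{dr}{r\sqrt{h(r)\log(1/r)}}<\infty,\qquad\text{where}\quad h(r)=\int\min\Big(1,\frac{|z|^2}{r^2}\Big)\eta(z)\,dz .
\end{equation}
\end{thm}

The conclusion in case (ii) is due to \cite{SW}; what is new is the boundary between (i) and (iii). If $\theta(1,0)>0$, the weak topology is obtained exactly when $\eta$ is non-integrable. For $\theta=\Lambda$ this is not enough. If $\eta(z)=|z|^{-d}(\log\log\frac1{|z|})^\beta$ near the origin, then \eqref{test} holds exactly when $\beta>2$. In particular atoms cannot move for the kernel $|z|^{-d}$ of the logarithmic Laplacian. Theorem \ref{thm:top} is proved in Section \ref{sec:top}.

\medskip
Finally we return to fractional kernels and to Erbar's question. If $\theta(1,0)>0$, Theorem \ref{thm:formula} answers it for all pairs of measures. The next result describes the class of a Dirac mass, which is the analogue of $\mathcal P_2(\R^d)$, and covers the logarithmic mean as well. Write $\br x=1+|x|$ and
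\[
\mathcal T_\alpha(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\int|x-y|^\alpha d\pi,
\]
where $\Pi(\mu,\nu)$ is the set of couplings. Let $\ell(x)=1$ if $\theta(1,0)>0$, let $\ell(x)=1+\log\br x$ if $\theta=\Lambda$, and put $T(x)=\br x^{-d-\alpha}/\ell(x)$. A cube $Q$ has side $r_Q$ and centre $x_Q$. Let $\mathcal S(\mu)$ be the family of dyadic cubes that are maximal with the two properties
\begin{equation}\label{stop}
\dist(0,Q)\ge2r_Q,\qquad\mu(Q)\ge r_Q^{d+\alpha}\,T(x_Q).
\end{equation}

\begin{thm}\label{thm:finite}
Let $\eta$ be fractional, and suppose that $\theta(1,0)>0$ or $\theta=\Lambda$. For $\mu\in\mathcal P(\R^d)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\W(\mu,\delta_0)<\infty$;
\item $\sum_{Q\in\mathcal S(\mu)}r_Q^\alpha\,\mu(Q)<\infty$;
\item $\mathcal T_\alpha(\mu,g\,dx)<\infty$ for some probability density $g$ with $\int g^2\br x^{d+\alpha}\ell(x)\,dx<\infty$.
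\end{enumerate}
\end{thm}

This is not a moment condition. By (ii), the density proportional to $\br x^{-d-\beta}$ qualifies exactly when $\beta>\alpha/2$. The measure proportional to $\sum_{k\geq0}2^{-\beta k}\delta_{2^ke_1}$ has tails of the same size, but qualifies exactly when $\beta>\alpha(d+\alpha)/(d+2\alpha)$. The proof is in Section \ref{sec:finite}.

We do not obtain a formula that is exact up to constants for $\theta=\Lambda$ and all pairs of measures. Theorem \ref{thm:formula}(iv) shows that $\D$ is not such a formula.

\subsection{Related work}

\subsubsection{Nonlocal Wasserstein metrics}
The construction in \cite{E} extends the metrics on finite graphs introduced in \cite{CHLZ,Maas,Mielke}. The closest earlier work is \cite{SW}. It shows that a Dirac mass is at infinite distance from measures singular to it when $\eta$ is integrable and $\theta(1,0)=0$. It also shows that the topology is the weak one when $\eta(z)\gtrsim|z|^{-d-s}$ near the origin for some $s>0$, and that $\W$ converges to $W_2$ when the kernel is localized. We use the disintegration inequality of \cite{SW}, and its device of moving mass through dyadic scales. The recent survey \cite{DGHH} records the intermediate kernels as the case left open there. Gradient flows for these metrics are studied in \cite{War}, and their calculus on smooth positive densities in \cite{CDH}.

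\subsubsection{Sobolev norms and embeddings}
Peyre \cite{Peyre} bounded $W_2$ by a weighted $\dot H^{-1}$ norm using linear interpolation. Lemma \ref{lem:static}(ii) is the nonlocal form of his argument. Transport costs with concave exponent are comparable to wavelet norms \cite{SJ}. For $W_p$ with $p>1$, comparisons with Besov norms require densities bounded below \cite{NWB}. The denominator in \eqref{D} removes the need for such a hypothesis. Obstructions to embedding Wasserstein spaces appear in \cite{ANN,NS}, and bi-H\"older embeddings of large subsets in \cite{LM}.

\subsubsection{Other related work}
The square function $(\Gamma f)^{1/2}$ used below is that of Stein and Strichartz \cite{Stein,Str}. Lemmas \ref{lem:analysis} and \ref{lem:synthesis} are variants of its classical pointwise comparison with Littlewood--Paley functions. Lemma \ref{lem:poincare} is a Poincar\'e inequality of the type studied in \cite{Ponce}. We include the short proofs. The integral \eqref{test} has the form of Fernique's continuity condition \cite{F} for a Gaussian process with increment variance $1/h$. We do not use this analogy.

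\section{Preliminaries}\label{sec:prelim}

We write $\mu(f)=\int f\,d\mu$ and $\ng f(x,y)=f(y)-f(x)$. The uniform probability measure on a set $U$ is $\m_U$. In double integrals $\eta$ stands for $\eta(x-y)$.

\subsection{Weight kernel and interpolation}

\begin{assumption}[Weight kernel]\label{as:eta}
The kernel $\eta\geq0$ is radial and non-increasing in $|z|$. It is positive for $0<|z|<1$, it is continuous where it is positive, and $\int(1\wedge|z|^2)\,\eta(z)\,dz<\infty$.
\end{assumption}

This assumption is in force throughout, and we identify $\eta$ with its radial profile.

\begin{assumption}[Interpolation function]\label{as:theta}
The function $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, and $C^1$ in the interior. It is symmetric, non-decreasing in each variable, concave and positively $1$-homogeneous, with $\theta(1,1)=1$.
\end{assumption}

Such a function is superadditive. For $a,b,s,u\ge0$ we have
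\begin{gather}
\theta(1,0)(a+b)\le\theta(a,b)\le\tfrac12(a+b),\qquad\theta(a,sb)\le\theta(1,s)(a+b),\label{theta}\\
\frac1{1+u}\le\Lambda(1,e^{-u})\le\frac2{1+u}.\label{log}
\end{gather}

\subsection{Action and metric}

Let $G=\{(x,y):x\ne y,\ \eta(x-y)>0\}$. For a finite measure $\rho\ge0$, homogeneity of $\theta$ defines a measure $\hat\rho=\theta(\rho\otimes\Leb,\Leb\otimes\rho)$ on $G$. The map $\rho\mapsto\hat\rho$ is monotone, $1$-homogeneous and superadditive. For $\phi\ge0$, Jensen's inequality gives
\begin{equation}\label{jensen}
\iint\phi\,d\hat\rho\le\theta\Big(\iint\phi\,d\rho(x)\,dy,\ \iint\phi\,dx\,d\rho(y)\Big).
\end{equation}
If $\theta(1,0)=0$, then $\hat\rho=\theta(g(x),g(y))\,dx\,dy$, where $g$ is the density of the absolutely continuous part of $\rho$.

The action of $\rho$ and a flux $\bj$ is $\A(\rho,\bj)=\frac12\iint v^2\eta\,d\hat\rho$ if $\bj=v\hat\rho$, and $+\infty$ otherwise. A \emph{curve} is a pair $(\mu_t,\bj_t)_{t\in[0,1]}$, with $\mu_t\in\mathcal P(\R^d)$ weakly continuous and $\bj_t$ Borel in $t$, such that in distributions
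\begin{equation}\label{ce}
\frac d{dt}\mu_t(f)=\frac12\iint\ng f\,\eta\,d\bj_t\qquad\text{for all }f\in C_c^\infty(\R^d).
\end{equation}
Its action is $\int_0^1\A(\mu_t,\bj_t)\,dt$, and $\W^2(\mu,\nu)$ is the infimum of the action over curves from $\mu$ to $\nu$. This is the distance of \cite{E,SW}.

We use the following facts from those papers. The function $\W$ is a metric with values in $[0,\infty]$, and convergence in $\W$ implies weak convergence. Its square is jointly convex and weakly lower semicontinuous. For every coupling $\pi$ of $\mu$ and $\nu$,
\begin{equation}\label{disint}
\W^2(\mu,\nu)\le\int\W^2(\delta_x,\delta_y)\,d\pi(x,y)
\end{equation}
by \cite[Theorem 3.9]{SW}.

\subsection{Static estimates}

Define
\[
\Gamma f(x)=\int(f(y)-f(x))^2\eta(x-y)\,dy,\qquad\E_\rho(f)=\frac12\iint(\ng f)^2\eta\,d\hat\rho .
\]
By \eqref{theta},
\begin{equation}\label{EG}
\theta(1,0)\,\rho(\Gamma f)\le\E_\rho(f)\le\tfrac12\rho(\Gamma f).
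\end{equation}
A \emph{test function} is a bounded Lipschitz function. If $\eta$ is fractional, we also admit bounded H\"older functions with exponent in $(\alpha/2,1]$. Cutting off and mollifying gives $C_c^\infty$ approximations that converge pointwise and stay bounded in the same norm. By dominated convergence, \eqref{ce} extends to test functions for curves of finite action. So do inequalities between the quantities $\mu(f)$, $\E_\rho(f)$ and $\rho(\Gamma f)$.

\begin{lemma}\label{lem:static}
Let $\mu,\nu,\rho\in\mathcal P(\R^d)$.
\begin{enumerate}[(i)]
\item Let a curve have action $A^2<\infty$, and put $\bar\mu=\int_0^1\mu_t\,dt$. For all $s\in[0,1]$ and all test functions $f$,
\[
|\mu_s(f)-\mu_0(f)|^2\le A^2\int_0^1\E_{\mu_t}(f)\,dt\le A^2\E_{\bar\mu}(f).
\]
\item If $|\mu(f)-\nu(f)|^2\le A^2\E_{\mu+\nu}(f)$ for all $f\in C_c^\infty$, then $\W(\mu,\nu)\le\pi A$.
\item If $|\mu(f)-\nu(f)|^2\le A^2\E_\rho(f)$ for all $f\in C_c^\infty$, then for all $\eps\in(0,1)$,
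\[
\W(\mu,\nu)\le\sqrt\eps\,\big(\W(\mu,\rho)+\W(\nu,\rho)\big)+3A/\sqrt\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the Cauchy--Schwarz inequality to \eqref{ce}, and then use concavity in the measure.

(ii) Let $\omega=\mu+\nu$. The Riesz representation theorem gives a flux $\bj=v\hat\omega$ with $\A(\omega,\bj)\le A^2$ and $\nu(f)-\mu(f)=\frac12\iint\ng f\,\eta\,d\bj$. Put $\phi(t)=\sin^2(\pi t/2)$, $\mu_t=(1-\phi)\mu+\phi\nu$ and $\bj_t=\phi'\bj$. Since $\mu_t\ge\phi(1-\phi)\omega$ and $(\phi')^2=\pi^2\phi(1-\phi)$, this curve has action at most $\pi^2A^2$.

(iii) Let $\mu'=(1-\eps)\mu+\eps\rho$ and $\nu'=(1-\eps)\nu+\eps\rho$. Convexity gives $\W(\mu,\mu')\le\sqrt\eps\,\W(\mu,\rho)$, and likewise for $\nu$. Since $\mu'+\nu'\ge2\eps\rho$, part (ii) gives $\W(\mu',\nu')\le\pi A/\sqrt{2\eps}$.
\end{proof}

Set $K(r)=r^{-2}\int_{|z|<r}|z|^2\eta(z)\,dz$. Let $U$ be a ball of radius $r$, and let $g,g'$ be probability densities supported in $U$. The Cauchy--Schwarz inequality and Lemma \ref{lem:poincare} give
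\begin{equation}\label{ball}
\Big|\int f\,(g-g')\,dx\Big|^2\le\frac{C_d\,|U|\,\|g-g'\|_{L^2}^2}{K(r)}\,\E_{\m_U}(f).
\end{equation}
By Lemma \ref{lem:static}(ii), $\W(\m_{U'},\m_U)\le CK(r)^{-1/2}$ for every ball $U'\subset U$ of radius $r/2$. For fractional kernels $K(r)\asymp r^{-\alpha}$. Summing over balls that shrink to $x$ and to $y$, and using lower semicontinuity, we get $\W^2(\delta_x,\delta_y)\le C|x-y|^\alpha$. Thus \eqref{disint} gives, uniformly in $\theta$,
\begin{equation}\label{Talpha}
\W^2\le C\,\mathcal T_\alpha\qquad\text{for fractional }\eta .
\end{equation}

\section{Metric structure for fractional kernels}\label{sec:formula}

In this section $\eta$ is fractional. Let $\gamma$ be the measure $dx\,dr/r$ on $\mathbb H=\R^d\times(0,\infty)$. We multiply $\psi$ by a constant so that $\int_0^\infty\hat\psi(r\xi)^2\,dr/r=1$ for $\xi\ne0$. By Plancherel's theorem, $f\mapsto\psi_r*f(x)$ is then an isometry of $L^2(\R^d)$ into $L^2(\gamma)$.

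Let $\chi(x)=(2-|x|)_+$ and $\chi_r=r^{-d}\chi(\cdot/r)$. To $\mu\in\mathcal P(\R^d)$ we associate three functions on $\mathbb H$:
\[
b_\mu(x,r)=\psi_r*\mu(x),\qquad a_\mu(x,r)=r^{-\alpha}\chi_r*\mu(x),\qquad w_\mu(x,r)=\int_r^\infty a_\mu(x,s)\,\frac{ds}s .
\]
We drop the subscript when $\mu$ is fixed. Direct computation gives
\begin{gather}
w(x,r)\asymp\int(r+|x-y|)^{-d-\alpha}\,d\mu(y),\label{w}\\
\mu(B(x,r))\le r^{d+\alpha}a(x,r)\le2\mu(B(x,2r)),\qquad|b|\le Cr^\alpha a,\qquad a\le Cw,\qquad-r\partial_rw=a.\label{abw}
\end{gather}
By \eqref{w}, $w(x,r)\asymp w(x',r')$ when $r'\asymp r$ and $|x-x'|\le Cr$. Also $\D^2\asymp\int(b_\mu-b_\nu)^2/(w_\mu+w_\nu)\,d\gamma$. The map in Theorem \ref{thm:formula} is
\begin{equation}\label{Phi}
\Phi(\mu)(x,r,\tau)=b_\mu(x,r)\,e^{-\tau w_\mu(x,r)},\qquad\tau>0,
\end{equation}
and the norm is that of $L^2(d\gamma\,d\tau)$.

\subsection{Square function estimates}

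The first two estimates hold at each point $y$, so they can be integrated against any measure. Write $S_j=\{2^{j-1}\le|z|\le2^{j+2}\}$.

\begin{lemma}\label{lem:analysis}
For $f\in C_c^\infty(\R^d)$ and $y\in\R^d$,
\[
\int|\psi_r*f(x)|^2(r+|x-y|)^{-d-\alpha}\,d\gamma\le C\,\Gamma f(y).
\]
\end{lemma}

\begin{proof}
Take $y=0$. Since $\int\psi=0$, we may replace $f$ by $f-f(0)$. Then $\Gamma f(0)\asymp\int f^2|z|^{-d-\alpha}dz$.

For $|x|\le2r$ we have $|\psi_r*f(x)|^2\le Cr^{-d}\int_{B(0,3r)}f^2$. This region therefore contributes at most
\[
C\int_0^\infty r^{-d-\alpha}\int_{B(0,3r)}f^2\,dz\,\frac{dr}r\le C\,\Gamma f(0).
\]
For $|x|>2r$ and $2^j\le|x|<2^{j+1}$ we have $\psi_r*f(x)=\psi_r*(f1_{S_j})(x)$. By the isometry, this region contributes at most $C2^{-j(d+\alpha)}\int_{S_j}f^2$. Summing over $j\in\mathbb Z$ finishes the proof.
\end{proof}

For a bounded function $g$ with compact support in $\mathbb H$, write $g_r=g(\cdot,r)$. For $\phi\in\{\psi,\chi\}$ set $\mathsf S_\phi g=\int_0^\infty\phi_r*g_r\,dr/r$. This is a compactly supported Lipschitz function.

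\begin{lemma}\label{lem:synthesis}
Let $I(y)=\int g^2(r+|x-y|)^{-d-\alpha}\,d\gamma$. Then $\Gamma(\mathsf S_\psi g)(y)\le CI(y)$, and
\[
\Gamma(\mathsf S_\chi g)(y)\le CI(y)+C\int\Big(\int_0^{|z-y|}\chi_s*|g_s|(z)\,\frac{ds}s\Big)^2\frac{dz}{|z-y|^{d+\alpha}} .
\]
\end{lemma}

\begin{proof}
Take $y=0$, and split $g=g'+g''$ with $g'=g1_{\{|x|\le4r\}}$. Put $\beta(r)^2=r^{-d}\int g'(x,r)^2dx$. For either choice of $\phi$,
\[
|\phi_r*g'_r(z)-\phi_r*g'_r(0)|\le C\beta(r)\min(1,|z|/r).
\]
The function $t^{\alpha/2}\min(1,1/t)$ is integrable against $dt/t$, because $0<\alpha<2$. Young's inequality on the multiplicative group $(0,\infty)$ gives
\[
\Gamma(\mathsf S_\phi g')(0)\le C\int_0^\infty R^{-\alpha}\Big(\int_0^\infty\beta(r)\min(1,R/r)\frac{dr}r\Big)^2\frac{dR}R\le C\int_0^\infty r^{-\alpha}\beta(r)^2\frac{dr}r\le CI(0).
\]

Now consider $g''$. If $|x|>4r$ and $\phi_r(z-x)\ne0$, then $|x|/2\le|z|\le3|x|/2$ and $r<|z|$. Hence $\mathsf S_\phi g''(0)=0$ and $|\mathsf S_\chi g''(z)|\le\int_0^{|z|}\chi_s*|g_s|(z)\,ds/s$. This proves the second claim.

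For the first claim, note that $\mathsf S_\psi g''=\mathsf S_\psi(g''1_{\{x\in S_j\}})$ on $\{2^j\le|z|<2^{j+1}\}$. The operator $\mathsf S_\psi$ is the adjoint of an isometry, so it is a contraction. Therefore
\[
\Gamma(\mathsf S_\psi g'')(0)\le C\sum_j2^{-j(d+\alpha)}\int_{\{x\in S_j\}}(g'')^2\,d\gamma\le CI(0).\qedhere
\]
\end{proof}

The next lemma will control the variation of the weight $w$ along a curve. We use Muckenhoupt's form of Hardy's inequality \cite{Muck}. Let $\omega$ be a measure and $\beta\geq0$ a function on $(0,\infty)$ such that $\omega([R,\infty))\int_0^R\beta\,ds/s\le B$ for all $R$. Then for all $F\ge0$, with $0/0=0$,
\begin{equation}\label{hardy}
\int\Big(\int_0^RF\,\frac{ds}s\Big)^2d\omega(R)\le4B\int_0^\infty\frac{F^2}\beta\,\frac{ds}s .
\end{equation}

\begin{lemma}\label{lem:carleson}
Fix $\mu\in\mathcal P(\R^d)$ and put
\[
\lambda(x,s)=\int_0^s\Big(\frac rs\Big)^\alpha\,\frac{a^2}{w^3}(x,r)\,\frac{dr}r .
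\]
Then $\lambda\le C/w$. Moreover $\mu\big(\Gamma(\mathsf S_\chi g)\big)\le C\int g^2/\lambda\,d\gamma$ for every bounded $g$ with compact support in $\mathbb H$.
\end{lemma}

\begin{proof}
Since $a\le Cw$ and $r\partial_r(1/w)=a/w^2$, we have $\lambda\le C/w$. In Lemma \ref{lem:synthesis} the term $I$ therefore satisfies $\mu(I)\le C\int g^2w\,d\gamma\le C\int g^2/\lambda\,d\gamma$.

To treat the other term, let $\beta(z,s)=\chi_s*\lambda(\cdot,s)(z)$. Writing one factor $r^\alpha a$ as $\chi_r*\mu$, we get
\[
\beta(z,s)\le Cs^{-d-\alpha}\int_0^s\int_{B(z,2s)}\int\chi_r(x-y)\,\frac a{w^3}(x,r)\,d\mu(y)\,dx\,\frac{dr}r .
\]
Where the integrand is nonzero we have $|x-y|<2r$ and $|y-z|<4s$. There $a(x,r)\le Ca(y,4r)$ and $w(x,r)\asymp w(y,4r)$. Integrate first in $x$, and then in $r$ using $r\partial_r(w^{-2})=2a/w^3$. This gives
\[
\beta(z,s)\le Cs^{-d-\alpha}\int_{B(z,4s)}\frac{d\mu(y)}{w(y,4s)^2}\le C\,\frac a{w^2}(z,4s).
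\]
Consequently $\int_0^R\beta(z,s)\,ds/s\le C/w(z,R)$.

Fix $z$, and let $\omega$ be the image of $1_{\{y\ne z\}}|z-y|^{-d-\alpha}d\mu(y)$ under $y\mapsto|z-y|$. By \eqref{w}, $\omega([R,\infty))\le Cw(z,R)$. So \eqref{hardy} applies, with $B$ independent of $z$ and $\mu$. Take $F(s)=\chi_s*|g_s|(z)$. The Cauchy--Schwarz inequality gives $F^2\le\beta\cdot\chi_s*(g^2/\lambda)_s(z)$, whence
\[
\int\Big(\int_0^{|z-y|}\chi_s*|g_s|(z)\,\frac{ds}s\Big)^2\frac{d\mu(y)}{|z-y|^{d+\alpha}}\le C\int_0^\infty\chi_s*(g^2/\lambda)_s(z)\,\frac{ds}s .
\]
Integrating in $z$ completes the proof.
\end{proof}

\subsection{General lower bound}

\begin{proof}[Proof of Theorem \ref{thm:formula}(i)]
For real $b,b'$ and positive $w,w'$,
\[
\int_0^\infty\big(be^{-\tau w}-b'e^{-\tau w'}\big)^2d\tau=\frac{(b-b')^2}{2(w+w')}+\frac{(bw'-b'w)^2}{2ww'(w+w')} .
\]
This proves the first inequality.

For the second, take a curve of finite action from $\mu$ to $\nu$, and write $\A_t=\A(\mu_t,\bj_t)$. For almost every $t$, the functional $\sigma_t(f)=\frac12\iint\ng f\,\eta\,d\bj_t$ is defined on all test functions. By \eqref{EG} it satisfies
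\begin{equation}\label{sigma}
|\sigma_t(f)|^2\le\A_t\,\mu_t(\Gamma f).
\end{equation}
For each $(x,r)$, the functions $b=b_{\mu_t}$ and $w=w_{\mu_t}$ are absolutely continuous in $t$, with derivatives
\[
\dot b(x,r)=\sigma_t(\psi_r(x-\cdot)),\qquad\dot w(x,r)=\int_r^\infty s^{-\alpha}q(x,s)\,\frac{ds}s,\qquad\text{where } q(x,s)=\sigma_t(\chi_s(x-\cdot)).
\]

Fix $t$, and let $\lambda$ be associated with $\mu_t$. Since $\iint(1\wedge|x-y|)\,\eta\,d|\bj_t|<\infty$, Fubini's theorem gives $\int\dot b\,g\,d\gamma=\sigma_t(\mathsf S_\psi g)$ and $\int qg\,d\gamma=\sigma_t(\mathsf S_\chi g)$. Let $E\subset\mathbb H$ be compact. Use the first identity with $g=1_E\dot b/w$ and the second with $g=1_Eq\lambda$; both functions are bounded. Apply \eqref{sigma} and Lemmas \ref{lem:synthesis} and \ref{lem:carleson}, and let $E$ increase to $\mathbb H$. We obtain
\[
\int\frac{\dot b^2}w\,d\gamma\le C\A_t,\qquad\int q^2\lambda\,d\gamma\le C\A_t .
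\]
By the Cauchy--Schwarz inequality, $(r^\alpha\dot w)^2\le\alpha^{-1}\int_r^\infty(r/s)^\alpha q(x,s)^2\,ds/s$. Together with $|b|\le Cr^\alpha a$ and the definition of $\lambda$, this gives
\[
\int\frac{b^2\dot w^2}{w^3}\,d\gamma\le C\int\frac{a^2}{w^3}\,(r^\alpha\dot w)^2\,d\gamma\le C\int q^2\lambda\,d\gamma\le C\A_t .
\]
Therefore
\[
\|\partial_t\Phi(\mu_t)\|_{L^2}^2=\iint(\dot b-\tau b\dot w)^2e^{-2\tau w}\,d\tau\,d\gamma\le\int\Big(\frac{\dot b^2}w+\frac{b^2\dot w^2}{2w^3}\Big)d\gamma\le C\A_t .
\]
Minkowski's inequality yields $\|\Phi(\mu)-\Phi(\nu)\|_{L^2}\le C\int_0^1\sqrt{\A_t}\,dt$. Now take the infimum over curves.
\end{proof}

\subsection{Global upper bounds}

\begin{prop}\label{prop:testing}
Suppose $\D(\mu,\nu)<\infty$. For every test function $f$,
\begin{equation}\label{testing}
|\mu(f)-\nu(f)|^2\le C\,\D^2(\mu,\nu)\,(\mu+\nu)(\Gamma f).
\end{equation}
If $\mu$ and $\nu$ are concentrated on a cube $Q_0$, then $\Gamma f(x)$ may be replaced by $\int_{Q_0}(f(y)-f(x))^2\eta\,dy$.
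\end{prop}

\begin{proof}
For $f\in C_c^\infty$, taking Fourier transforms gives
\[
\mu(f)-\nu(f)=\int_0^\infty\!\!\int(\psi_r*f)(b_\mu-b_\nu)\,dx\,\frac{dr}r .
\]
Apply the Cauchy--Schwarz inequality with weight $w_\mu+w_\nu$. Then use \eqref{w} and Lemma \ref{lem:analysis}, integrated against $\mu+\nu$. This proves \eqref{testing}.

For the last claim we may translate and scale so that $Q_0=[0,1]^d$. Let $P$ act on each coordinate by $t\mapsto\dist(t,2\mathbb Z)$. This map is $1$-Lipschitz, fixes $Q_0$, and maps each lattice cube isometrically onto $Q_0$. For $x\in Q_0$ and almost every $y'\in Q_0$,
\[
\sum_{y:\,Py=y'}|x-y|^{-d-\alpha}\le C|x-y'|^{-d-\alpha}.
\]
Indeed, each of the $3^d$ nearest lattice cubes contributes at most $|x-y'|^{-d-\alpha}$, and the others contribute a constant in total. Now apply \eqref{testing} to $f\circ P$.
\end{proof}

Theorem \ref{thm:formula}(ii) follows from \eqref{testing}, \eqref{EG} and Lemma \ref{lem:static}(ii). For other means we first smooth the measures.

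\begin{prop}\label{prop:general}
If $\mu,\nu$ are concentrated on a cube of side $R$, then for every $\theta$ and every $\eps\in(0,1]$,
\[
\W^2(\mu,\nu)\le C\Big(\eps^\alpha R^\alpha+\frac{\D^2(\mu,\nu)}{\theta(1,\eps^{d+2})}\Big).
\]
\end{prop}

\begin{proof}
Let $\zeta$ be the probability density proportional to $(1+|z|/(\eps R))^{-d-2}$. By \eqref{Talpha}, $\W^2(\mu,\zeta*\mu)\le C\eps^\alpha R^\alpha$, and likewise for $\nu$.

Let $\rho=\zeta*(\mu+\nu)$. If $|x-y|\le\sqrt dR$, then $\rho(y)\ge c\eps^{d+2}\rho(x)$, so $\theta(\rho(x),\rho(y))\ge c\,\theta(1,\eps^{d+2})\rho(x)$. Apply the last part of Proposition \ref{prop:testing} to $\zeta*f$, and then Jensen's inequality:
\[
|(\zeta*\mu)(f)-(\zeta*\nu)(f)|^2\le C\D^2\iint_{|x-y|\le\sqrt dR}(\ng f)^2\eta\,\rho(x)\,dx\,dy\le\frac{C\D^2}{\theta(1,\eps^{d+2})}\,\E_\rho(f).
\]
Lemma \ref{lem:static}(ii) and the triangle inequality complete the proof.
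\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}(iv)]
For the upper bound, take $\eps^\alpha=\min(1,\D^2/R^\alpha)$ in Proposition \ref{prop:general} and use \eqref{log}.

For sharpness, let $U=B(3e_1,1)$, $\mu=\delta_0$ and $\nu=(1-t)\delta_0+t\m_U$, with $t$ small. Then $|\mu(f)-\nu(f)|^2\le Ct^2\Gamma f(0)$. Lemma \ref{lem:static}(ii) and part (i) of the theorem, both applied with the arithmetic mean, give $\D(\mu,\nu)\le Ct$.

Now let $\theta=\Lambda$, and take any curve from $\mu$ to $\nu$ with action $A^2<\infty$. Put $S=B(3e_1,2)$. Lemma \ref{lem:static}(i), applied to a test function that vanishes at $0$ and majorizes $1_S$, gives $\mu_s(S)\le CA$ for all $s$. Let $f\geq0$ be smooth, equal to $1$ on $U$ and supported in $S$. By symmetry and \eqref{jensen},
\[
\E_{\mu_s}(f)\le\iint_{\{x\in S\}}(\ng f)^2\eta\,d\hat\mu_s\le C\Lambda(\mu_s(S),1)\le C\Lambda(A,1).
\]
Hence $t^2\le CA^2\Lambda(A,1)$. If $A\le\sqrt t$, then \eqref{log} gives $A^2\ge ct^2\log(1/t)$. The same bound is clear if $A>\sqrt t$. Thus $\W^2\ge c\,\D^2\log(e+\D^{-2})$ for these pairs, and $\D\to0$ as $t\to0$.
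\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}(iii)]
We may take $Q_0$ to be the unit cube. Constants may depend on $\kappa$, and $\D$ means $\D(\mu,\nu)$.

Put $N=2\cdot3^d\kappa$. Let $\mathcal S$ be the family of maximal dyadic subcubes of $Q_0$ with $\mu(Q)>N|Q|$. Obtain $\tilde\mu$ from $\mu$ by spreading the mass of each $Q\in\mathcal S$ uniformly over $Q$. As in the Calder\'on--Zygmund decomposition, $\tilde\mu$ has density at most $2^dN$. By \eqref{Talpha},
\[
\W^2(\mu,\tilde\mu)\le CM,\qquad\text{where } M=\sum_{Q\in\mathcal S}r_Q^\alpha\mu(Q)\le1 .
\]

We claim that $M\le C\D^2$. Assume $\mathcal S$ is nonempty. Let $u(x)=\sup_{Q\in\mathcal S}(r_Q-\dist(x,Q))_+$ and $f=u^\alpha$. Then $\mu(f)\ge M$ and $\int f\,dx\le3^d\sum r_Q^\alpha|Q|\le3^dM/N$. In particular $\nu(f)\le\mu(f)/2$.

If $t\ge u(y)>0$, every cube of $\mathcal S$ that meets $B(y,t)$ has side at most $2t$. So $\mu(B(y,t))\le\tilde\mu(B(y,Ct))\le Ct^d$. It follows that
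\[
\int(u(y)+|x-y|)^{-d-\alpha}\,d(\mu+\nu)(x)\le Cu(y)^{-\alpha}.
\]
By Lemma \ref{lem:power}, $(\mu+\nu)(\Gamma f)\le C(\mu+\nu)(f)+C\int f\,dx\le C\mu(f)$. Now \eqref{testing} gives $\mu(f)^2\le C\D^2\mu(f)$, which proves the claim.

Thus $\W(\mu,\tilde\mu)\le C\D$ for every mean. Parts (i) and (ii) for the arithmetic mean, with the triangle inequality, give $\D(\tilde\mu,\nu)\le C\D$. Both $\tilde\mu$ and $\nu$ have bounded densities, and the density of $\nu$ is bounded below on $Q_0$. So the last part of Proposition \ref{prop:testing} gives, for all $F\in C_c^\infty$,
\[
|\tilde\mu(F)-\nu(F)|^2\le C\D^2\iint_{Q_0\times Q_0}(\ng F)^2\eta\,dx\,dy\le C\D^2\,\E_\nu(F).
\]
By Lemma \ref{lem:static}(ii), $\W(\tilde\mu,\nu)\le C\D$.
\end{proof}

\section{Expel problem and topology}\label{sec:top}

We now consider general kernels. Constants may depend on $d$ and $\eta$. Let $B_k=B(0,r_k)$ and $A_k=B_k\setminus B_{k+1}$. Monotonicity of $\eta$ and the definition of $K_k$ give
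\[
L_k\le2^dL_{k+1},\qquad L_k\le K_k,\qquad2^{-d}K_k\le K_{k+1}\le4K_k,\qquad K_k\asymp K(r_k).
\]
Choosing $p$ concentrated on one index in \eqref{Q} shows that
\begin{equation}\label{step}
K_k(f_{k+1}-f_k)^2\le\Q(f),\qquad\Capa(\eta,\theta)\ge L_0\,\theta(1,0).
\end{equation}
In particular cases (i) and (ii) of Theorem \ref{thm:top} exclude each other.

\subsection{Zero capacity}

\begin{proof}[Proof of Theorem \ref{thm:top}(i)]
By \eqref{step}, $\theta(1,0)=0$, and any minimizing family for the capacity tends to zero at each fixed index. Composing with $t\mapsto\min(1,(2t-1)_+)$ multiplies $\Q$ by at most $4$. So there are sequences $f=f^{(i)}$ with values in $[0,1]$, vanishing for $k\le i$ and eventually equal to $1$, such that $\Q(f^{(i)})\to0$.

For $i\geq6$ let $F=F^{(i)}$ be the radial function that equals $f_{k+3}$ on $\{|x|=r_k\}$, is affine in $|x|$ on each $A_k$, and vanishes outside $B_0$. It is Lipschitz, equals $1$ near the origin, and is supported in $\overline B_{i-3}$. We claim that $\E_\rho(F^{(i)})\to0$ uniformly in $\rho\in\mathcal P(\R^d)$. As $\hat\rho$ is absolutely continuous, there are three kinds of pairs $(x,y)$ to consider.

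\emph{One point lies outside $B_0$.} By \eqref{jensen}, these pairs contribute at most $C\theta(1,|B_{i-3}|)$. This tends to $C\theta(1,0)=0$.

\emph{The points lie in equal or adjacent shells.} On $A_n$ and its neighbours, $F$ has Lipschitz constant at most $Cr_n^{-1}(\Q(f)/K_n)^{1/2}$, by \eqref{step}. Also $\int_{|z|<3r_n}|z|^2\eta\le Cr_n^2K_n$. By \eqref{theta}, these pairs contribute at most $C\Q(f)$.

\emph{$x\in A_n$ and $y\in A_k$ with $n\ge k+2$.} Here $|x-y|\ge r_{k+2}$, so $|A_k|\,\eta(x-y)\le CL_{k+3}\le CL_{k+4}$. Put $q_k=\rho(A_k)$. By \eqref{jensen},
\[
\hat\rho(A_n\times A_k)\le|A_k|\,\theta\big(q_n,2^{-d(n-k)}q_k\big).
\]
Moreover $(\ng F)^2\le\sum_{a,b\in\{3,4\}}(f_{n+a}-f_{k+b})^2$. Choose a probability vector with $p_j\ge(q_{j-3}+q_{j-4})/2$, where $q_j=0$ for $j<0$. For $a,b\in\{3,4\}$,
\[
\theta\big(q_n,2^{-d(n-k)}q_k\big)\le2^{d+1}\theta\big(p_{n+a},2^{-d(n+a-k-b)}p_{k+b}\big).
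\]
Hence these pairs contribute at most $C\Q_p(f)$.

This proves the claim. If $\W(\mu,\nu)<\infty$, Lemma \ref{lem:static}(i) now gives $\mu(F^{(i)})-\nu(F^{(i)})\to0$. Since $F^{(i)}\to1_{\{0\}}$ boundedly, $\mu(\{0\})=\nu(\{0\})$. Translation gives the result at every point.
\end{proof}

\subsection{Positive capacity}

Let $U_k=B(r_ke_1/2,\,r_k/4)\subset B_k$ and $\m_k=\m_{U_k}$. Each point lies in at most two of these balls, and $|U_k\cap U_{k+1}|=c_d|U_k|$ with $c_d>0$.

\begin{prop}\label{prop:expel}
If $\Capa(\eta,\theta)>0$, then $\W(\delta_0,\m_0)<\infty$.
\end{prop}

\begin{proof}
Write $\Capa$ for $\Capa(\eta,\theta)$. Fix $n\geq1$, and let $\Q^n_p$ be the part of \eqref{Q} that involves only indices at most $n$.

\emph{Step 1: a distribution over scales.} Given $f_0=0,f_1,\dots,f_n=1$, extend $f$ by the value $1$. For $k<n$, superadditivity gives
\[
\sum_{j\ge n}\theta\big(p_j,2^{-d(j-k)}p_k\big)\le2\,\theta\Big(\sum_{j\ge n}p_j,\ 2^{-d(n-k)}p_k\Big).
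\]
Hence $\Capa\le2\sup_p\Q^n_p(f)$, where $p$ now ranges over probability vectors on $\{0,\dots,n\}$. The function $\Q^n_p(f)$ is continuous, convex in $f$ and concave in $p$, and this simplex is compact. By the minimax theorem \cite{Sion}, a single $p$ satisfies
\begin{equation}\label{minimax}
\Q^n_p(f)\ge\tfrac12\Capa\cdot(f_n-f_0)^2\qquad\text{for all }f.
\end{equation}

\emph{Step 2: a measure on $\R^d$.} Put $\rho=\frac12\sum_{k\le n}p_k(\m_k+\m_{(k+1)\wedge n})$. For $F\in C_c^\infty$ let $f_k=\m_k(F)$. Compare $f_k$ and $f_{k+1}$ with the mean of $F$ on $U_k\cap U_{k+1}$. By \eqref{ball},
\begin{equation}\label{neighbour}
K_k(f_{k+1}-f_k)^2\le C\big(\E_{\m_k}(F)+\E_{\m_{k+1}}(F)\big).
\end{equation}
By superadditivity, the first sum in $\Q^n_p(f)$ is at most $C\E_\rho(F)$.

For $k<j\le n$ we have $\eta\ge\eta(2r_k)$ on $U_j\times U_k$. Also $\rho\ge p_k/(2|U_k|)$ on $U_k$, and likewise on $U_j$. Therefore
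\[
\iint_{U_j\times U_k}(\ng F)^2\eta\,d\hat\rho\ge c\,L_k\,\theta\big(p_j,2^{-d(j-k)}p_k\big)(f_j-f_k)^2 .
\]
The sets $U_j\times U_k$ have bounded overlap, so $\Q^n_p(f)\le C\E_\rho(F)$. With \eqref{minimax} this gives
\[
|\m_n(F)-\m_0(F)|^2\le C\,\E_\rho(F)/\Capa .
\]

\emph{Step 3: absorbing the cost of reaching $\rho$.} Let $d_n=\max_{k\le n}\W(\m_0,\m_k)$. This is finite by \eqref{neighbour} and Lemma \ref{lem:static}(ii). Convexity gives $\W(\m_0,\rho)\le d_n$, and so $\W(\m_n,\rho)\le2d_n$. Lemma \ref{lem:static}(iii) with $\eps=1/36$ yields
\[
\W(\m_0,\m_n)\le\tfrac12d_n+C\Capa^{-1/2}.
\]
This holds for every $n$, and $d_n$ is non-decreasing, so $d_n\le2C\Capa^{-1/2}$. Since $\m_n$ converges weakly to $\delta_0$, lower semicontinuity completes the proof.
\end{proof}

When $\theta(1,0)=0$, a finite cost of expelling a Dirac mass already forces nearby Dirac masses to be close.

\begin{prop}\label{prop:zeroone}
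Suppose that $\theta(1,0)=0$ and $\W(\delta_0,\m_0)<\infty$. Then $\W(\delta_0,\delta_z)\to0$ as $z\to0$.
\end{prop}

\begin{proof}
Take a curve of finite action from $\delta_0$ to $\m_0$, and let $\bar\mu$ be its time average. By convexity and lower semicontinuity, $\W(\delta_0,\bar\mu)<\infty$. Since $\theta(1,0)=0$, the measure $\hat{\bar\mu}$ has a density $\omega(x,y)$.

Put $\sigma=\m_0-\delta_0$. By Lemma \ref{lem:static}(i) and the Riesz theorem, there is $u\in L^2(dx\,dy)$, vanishing where $\omega=0$, such that
\[
\sigma(F)=\iint\ng F\;u\,\sqrt{\omega\eta}\,dx\,dy\qquad\text{for all }F\in C_c^\infty .
\]
A superscript $z$ denotes translation by $z$, in both variables in the case of $u$ and $\omega$. Superadditivity and the Cauchy--Schwarz inequality give $|(\sigma-\sigma^z)(F)|^2\le2\eps_z^2\,\E_{\bar\mu+\bar\mu^z}(F)$, where
\[
\eps_z=\Big\|\frac{u\sqrt\omega-u^z\sqrt{\omega^z}}{\sqrt{\omega+\omega^z}}\Big\|_{L^2}\le\|u-u^z\|_{L^2}+\Big\|u\,\frac{\sqrt\omega-\sqrt{\omega^z}}{\sqrt{\omega+\omega^z}}\Big\|_{L^2}.
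\]
As $z\to0$, the first term tends to zero by continuity of translations. The second does so by dominated convergence, because $\omega^z\to\omega$ locally in measure.

For $|z|<r_0/4$ the measure $\m_0^z$ is supported in $B_0$. By \eqref{ball}, $|(\m_0-\m_0^z)(F)|^2\le o(1)\,\E_{\m_{B_0}}(F)$. By \eqref{ball} and Lemma \ref{lem:static}(ii), $\W(\m_0^z,\m_{B_0})$ is bounded in $z$. Since $\delta_z-\delta_0=(\sigma-\sigma^z)-(\m_0-\m_0^z)$, we conclude that
\[
|F(z)-F(0)|^2\le o(1)\,\E_\rho(F),\qquad\text{where }\rho=\tfrac13(\bar\mu+\bar\mu^z+\m_{B_0}),
\]
uniformly in $F$. The measures $\delta_0,\delta_z,\bar\mu,\bar\mu^z$ stay at bounded distance from $\m_{B_0}$, and hence from $\rho$. Lemma \ref{lem:static}(iii) gives $\limsup_{z\to0}\W(\delta_0,\delta_z)\le C\sqrt\eps$ for every $\eps\in(0,1)$, with $C$ independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}(ii) and (iii)]
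In case (ii), \cite[Propositions 3.2 and 3.12]{SW} give $c\,TV\le\W\le C\,TV^{1/2}$ on $\mathcal P(X)$.

In case (iii) we show that $e(z):=\W(\delta_0,\delta_z)\to0$ as $z\to0$. If $\theta(1,0)=0$, this follows from Propositions \ref{prop:expel} and \ref{prop:zeroone}. Otherwise $\eta$ is non-integrable, and \eqref{EG} gives
\[
\E_{\delta_0+\delta_z}(F)\ge\tfrac12\,\theta(1,0)\,(F(z)-F(0))^2\int\min\big(\eta(y),\eta(y-z)\big)\,dy .
\]
By Fatou's lemma the integral tends to infinity as $z\to0$. So $e(z)\to0$ by Lemma \ref{lem:static}(ii).

The function $e$ is even and subadditive, hence finite and continuous. By \eqref{disint}, $\W$ is finite on $\mathcal P(X)$. If $\mu_n\to\mu$ weakly in $\mathcal P(X)$, then \eqref{disint} with $W_2$-optimal couplings shows that $\W(\mu_n,\mu)\to0$. The converse implication holds in general.
\end{proof}

\subsection{The logarithmic mean}

Put
\[
H_i=\sum_{k\le i}K_k\asymp\sum_jL_j\min(1,4^{i-j})\asymp h(r_i),\qquad S=\sum_{i\ge0}\frac1{\sqrt{(i+1)H_i}} .
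\]
Condition \eqref{test} is equivalent to $S<\infty$. The following proposition therefore completes the proof of Theorem \ref{thm:top}.

\begin{prop}
$\Capa(\eta,\Lambda)>0$ if and only if $S<\infty$.
\end{prop}

\begin{proof}
Let $g_n=\sum_{i<n}((i+1)H_i)^{-1/2}$. We first show that $\Q(g)\le C$. The first sum in \eqref{Q} is at most $1$. For the second, \eqref{theta} and \eqref{log} give
\[
\Lambda\big(p_n,2^{-d(n-k)}p_k\big)\le\frac C{n-k}\big(p_n+2^{-d(n-k)/2}p_k\big).
\]
The terms containing $p_k$ have bounded sum, because $L_k(g_n-g_k)^2\le(n-k)^2$. For the terms containing $p_n$, we use $\sum_{i=k}^{n-1}(i+1)^{-1/2}\le2(n-k)/\sqrt n$ and the Cauchy--Schwarz inequality:
\[
\sum_{k<n}\frac{L_k(g_n-g_k)^2}{n-k}\le\frac2{\sqrt n}\sum_{k<n}L_k\sum_{i=k}^{n-1}\frac1{\sqrt{i+1}\,H_i}\le\frac2{\sqrt n}\sum_{i<n}\frac1{\sqrt{i+1}}\le4 .
\]
So $\Q(g)\le C$. If $S=\infty$, then $\min(g/M,1)$ is admissible for every $M>0$, and the capacity is zero.

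Conversely, suppose $S<\infty$. Let $f$ be admissible and put $q=\Q(f)$. For $n\geq1$ choose $p_n=1/2$ and $p_k=1/(2n)$ for $k<n$. By \eqref{log}, $\Lambda(p_n,2^{-d(n-k)}p_k)\ge c/n$. Hence
\begin{equation}\label{Lbound}
\sum_{k<n}L_k(f_n-f_k)^2\le Cqn .
\end{equation}
We now replace $L_k$ by $K_k$ in this bound. By \eqref{step} and the Cauchy--Schwarz inequality, for $j\ge k$,
\[
(f_n-f_k)^2\le2(f_n-f_{j\wedge n})^2+4q\sum_{k\le i<j\wedge n}\frac{2^{i-k}}{K_i}.
\]
Multiply by $4^{k-j}L_j$, and sum over $k<n$ and $j\ge k$. The first term contributes at most $Cqn$, by \eqref{Lbound}. The second contributes
\[
4q\sum_{i<n}\frac1{K_i}\sum_{k\le i}2^{k-i}\sum_{j>i}4^{i-j}L_j\le8qn .
\]
Thus $\sum_{k<n}K_k(f_n-f_k)^2\le Cqn$. Applying this at $n$ and at $2n$ gives $H_{n-1}(f_{2n}-f_n)^2\le Cqn$. For $n=2,4,8,\dots$ it follows that
\[
|f_{2n}-f_n|\le C\sqrt q\sum_{n/2\le i<n}\frac1{\sqrt{(i+1)H_i}} .
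\]
Also $|f_2-f_0|\le C\sqrt{q/H_0}$ by \eqref{step}. Summing, we get $1\le CS\sqrt q$.
\end{proof}

\begin{rem}
Suppose that $\theta(1,s)\le Cs^\delta$ for some $\delta>0$ and all $s\le1$, as for the geometric and harmonic means. Suppose also that $(K_k)$ is comparable to a non-decreasing sequence. Then the capacity is positive exactly when $\sum_kK_k^{-1/2}<\infty$. Sufficiency follows from \eqref{step}. For necessity, $g_n=\sum_{i<n}K_i^{-1/2}$ satisfies $L_k(g_n-g_k)^2\le C(n-k)^2$, so $\Q(g)<\infty$ by \eqref{theta}. For $\eta(z)=|z|^{-d}\log^\beta\frac1{|z|}$ near the origin, with $\beta\geq0$, these means therefore give the weak topology exactly when $\beta>2$.
\end{rem}

\section{Measures at finite distance}\label{sec:finite}

In this section $\eta$ is fractional, and $\theta(1,0)>0$ or $\theta=\Lambda$. Write $\|f\|_T^2=\int f^2T\,dx$. Let $\mathcal F_N$ be the set of functions $f=u^\alpha$, where $u\ge0$ is $1$-Lipschitz, $u(0)=0$, and $u(x)=0$ for $\br x\ge N$. These are test functions, and they satisfy $f(x)\le|x|^\alpha$.

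\begin{lemma}\label{lem:class}
For each $f\in\mathcal F_N$ there is $f_1\in\mathcal F_{8N}$ with $\|f_1\|_T\le C\|f\|_T$ such that, for all $\rho\in\mathcal P(\R^d)$,
\[
\E_\rho(f)\le C\big(1+\rho(f)+\rho(f_1)+\rho(\ell)\,\|f\|_T^2\big).
\]
The constant does not depend on $N$.
\end{lemma}

\begin{proof}
\emph{Distant pairs.} Suppose $\br y>4\br x$; the reverse case is symmetric. Then $\eta(x-y)\le C\br y^{-d-\alpha}$, and $(\ng f)^2\le f(x)^2+f(y)^2$. For the term $f(x)^2$ we use $\hat\rho\le\rho\otimes\Leb+\Leb\otimes\rho$. Since $\br y^{-d-\alpha}\le\ell(y)T(x)$, this term contributes at most
\begin{equation}\label{far}
C\int f^2\br x^{-\alpha}\,d\rho+C\rho(\ell)\|f\|_T^2\le C\rho(f)+C\rho(\ell)\|f\|_T^2 .
\end{equation}
For the term $f(y)^2$ we use
\[
\hat\rho\le C\,\frac{\ell(x)}{\ell(y)}\Big(\rho\otimes\Leb+\Big(\frac{\br y}{\br x}\Big)^{d/2}\Leb\otimes\rho\Big).
\]
This is clear when $\ell=1$. For $\theta=\Lambda$ it follows from \eqref{theta} with $s=(\br x/\br y)^{d/2}$, from \eqref{log}, and from $\ell(y)\le\ell(x)(1+\log(\br y/\br x))$. Since $\int_{\br x<\br y}(\br y/\br x)^{d/2}dx\le C\br y^d$, this term is also bounded by the right side of \eqref{far}.

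\emph{The remaining pairs.} For $j\in\{4,8\}$ let
\[
V_j(x)=\int_{\{1/j\le\br y/\br x\le j\}}\frac{f(y)^2}{(u(y)+|x-y|)^{d+\alpha}}\,dy .
\]
By \eqref{theta} and Lemma \ref{lem:power}, the remaining pairs contribute at most $C\rho(f)+C\rho(V_4)$. It suffices to find $f_1$ with $V_4\le C(1+f_1)$.

The part of $V_4(x)$ where $u(y)+|x-y|\le t$ is at most $C_0t^\alpha$. In particular $V_4(x)\le C\br x^\alpha$. Put $t(x)=c_1V_4(x)^{1/\alpha}$, with $c_1$ so small that $C_0t(x)^\alpha\le V_4(x)/2$ and $t(x)\le\br x/2$.

Let $|x'-x|\le t(x)$. At least half of $V_4(x)$ comes from points $y$ with $u(y)+|x-y|>t(x)$. For these points $u(y)+|x'-y|\le2(u(y)+|x-y|)$ and $1/8\le\br y/\br{x'}\le8$. Hence $V_8(x')\ge cV_4(x)$.

It follows that the $1$-Lipschitz function $v(x')=\sup_x(t(x)-|x-x'|)_+$ satisfies $cV_4\le v^\alpha\le CV_8$ and $v(0)\le1/2$. So $f_1=(v-\frac12)_+^\alpha$ belongs to $\mathcal F_{8N}$, and $V_4\le C(1+f_1)$.

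It remains to bound $\|V_8\|_T$. Let $\mathsf M$ be the Hardy--Littlewood maximal operator. Since $T(x)\asymp T(y)$ in the integral defining $V_8$, for $\phi\ge0$ we have
\[
\int V_8T^{1/2}\phi\,dx\le C\int f(y)T(y)^{1/2}\int\frac{u(y)^\alpha\phi(x)}{(u(y)+|x-y|)^{d+\alpha}}\,dx\,dy\le C\int fT^{1/2}\,\mathsf M\phi\,dy .
\]
The maximal theorem and duality give $\|V_8\|_T\le C\|f\|_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(i)$\Rightarrow$(ii). Take a curve of finite action from $\delta_0$ to $\mu$. Constants may depend on its action. We have $|\ng\ell|\le\log(1+|x-y|)$, so $\Gamma(\ell\wedge n)$ is bounded uniformly in $n$. Lemma \ref{lem:static}(i) gives $\sup_t\mu_t(\ell)\le C$. Define
\[
Z_N=1+\sup\Big\{\frac{\mu_t(f)}{1+\|f\|_T}:\ t\in[0,1],\ f\in\mathcal F_N\Big\}\le1+N^\alpha .
\]
Since $f(0)=0$, Lemmas \ref{lem:static}(i) and \ref{lem:class} give $Z_N^2\le CZ_{8N}$. Iterating, $Z_N\le C\,(Z_{8^kN})^{2^{-k}}$ for every $k$. Letting $k\to\infty$ yields $Z_N\le C$. Hence
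\begin{equation}\label{dual}
\mu(f)\le C(1+\|f\|_T)\qquad\text{for all }f\in\textstyle\bigcup_N\mathcal F_N .
\end{equation}
Take a finite subfamily of $\mathcal S(\mu)$; its cubes are disjoint. Over this subfamily put $M=\sum r_Q^\alpha\mu(Q)$ and $u=\max(r_Q-\dist(\cdot,Q))_+$. Then $f=u^\alpha$ lies in some $\mathcal F_N$, and $\mu(f)\ge M$. By \eqref{stop},
\[
\|f\|_T^2\le C\sum r_Q^{d+2\alpha}T(x_Q)\le CM .
\]
Now \eqref{dual} gives $M\le C(1+\sqrt M)$. So $M$ is bounded independently of the subfamily.

(ii)$\Rightarrow$(iii). For $\mu$-almost every $x$, the ratio $\mu(Q)/|Q|$ has a limit in $(0,\infty]$ as the dyadic cube $Q$ shrinks to $x$. Hence $\mathcal S(\mu)$ covers $\mu$-almost every $x\ne0$.

Call $Q\in\mathcal S(\mu)$ \emph{good} if its parent satisfies the first condition in \eqref{stop}. By maximality, $\mu(Q)\le Cr_Q^{d+\alpha}T(x_Q)$ for good cubes. For the other cubes $r_Q\asymp|x_Q|$, so $r_Q^\alpha\mu(Q)\ge r_Q^{d+2\alpha}T(x_Q)$ is large when $|x_Q|$ is large. By (ii), these cubes lie in a bounded set.

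Define $g$ by spreading the mass of each good cube uniformly over that cube, and the remaining mass uniformly over the unit ball. Then both $\mathcal T_\alpha(\mu,g\,dx)$ and $\int g^2/T$ are at most $C+C\sum r_Q^\alpha\mu(Q)$.

(iii)$\Rightarrow$(i). Let $U$ be the unit ball. By \eqref{Talpha} it suffices to show that $\W(g\,dx,\m_U)<\infty$. For $y\in U$ we have $\eta(x-y)\ge c\br x^{-d-\alpha}$. The Cauchy--Schwarz inequality gives
\[
\Big|\int fg\,dx-\m_U(f)\Big|^2\le\Big(\iint|\ng f|\,g(x)\,dx\,d\m_U(y)\Big)^2\le C\,\E_{g\,dx+\m_U}(f)\int_{\{g>0\}}\frac{g^2\br x^{d+\alpha}}{\theta(g,1)}\,dx .
\]
If $\theta(1,0)>0$, the last integral is finite by (iii). If $\theta=\Lambda$, then $1/\Lambda(g,1)\le1+\log_+(1/g)$ and
\[
g\log_+(1/g)\le(d+\alpha)\,g\log\br x+\br x^{-d-\alpha}.
\]
So the integrand is at most $Cg^2/T+g$, which is integrable. Lemma \ref{lem:static}(ii) completes the proof.
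\end{proof}

\appendix
\section{Additional lemmas}

\begin{lemma}[Poincar\'e inequality on balls]\label{lem:poincare}
Let $U$ be a ball of radius $r$, and let $f\in C_c^\infty(\R^d)$. For every $\theta$,
\[
K(r)\Var_{\m_U}(f)\le C_d\,\E_{\m_U}(f).
\]
\end{lemma}

\begin{proof}
Divide the segment from $x$ to $y$ into $n$ equal pieces. The map sending $(x,y)$ to the endpoints of a given piece has Jacobian $n^{-d}$. By the Cauchy--Schwarz inequality and convexity of $U$,
\[
\iint_{U\times U}(\ng f)^2\le n^{d+2}\iint_{U\times U}(\ng f)^2\,1_{\{|x-y|<2r/n\}} .
\]
Given $s>0$, choose $n=\lceil2r/s\rceil$. Then
\[
\iint_{U\times U}(\ng f)^2\,1_{\{|x-y|<s\}}\ge c_d\,r^{-d-2}\int_{|z|<r}|z|^2\,1_{\{|z|<s\}}\,dz\ \iint_{U\times U}(\ng f)^2 .
\]
Since $\eta$ is radially non-increasing, it equals almost everywhere a positive superposition of the functions $1_{\{|z|<s\}}$. Hence
\[
\iint_{U\times U}(\ng f)^2\eta\ge c_d\,K(r)\,|U|\Var_{\m_U}(f).
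\]
The left side is at most $2|U|\,\E_{\m_U}(f)$.
\end{proof}

\begin{lemma}[Powers of Lipschitz functions]\label{lem:power}
Let $\eta$ be fractional, let $u\ge0$ be $1$-Lipschitz, and put $f=u^\alpha$. For every $x\in\R^d$ and every Borel set $E$,
\[
\int_E(f(y)-f(x))^2\eta(x-y)\,dy\le Cf(x)+C\int_E\frac{f(y)^2}{(u(y)+|x-y|)^{d+\alpha}}\,dy .
\]
\end{lemma}

\begin{proof}
For $|y-x|\le u(x)/2$ we have $|f(y)-f(x)|\le Cu(x)^{\alpha-1}|x-y|$. Since $\alpha<2$, this region contributes at most $Cu(x)^\alpha$.

For $|y-x|>u(x)/2$ we use $(f(y)-f(x))^2\le f(x)^2+f(y)^2$. The first term contributes at most $Cu(x)^\alpha$. In this region $u(y)\le3|x-y|$, so the second term is controlled by the integral on the right.
\end{proof}

\end{document}
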